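\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\s}{\sigma}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\calB}{\mathcal B}
\newcommand{\calN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{The Genera of Polyhedral Regular Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that almost no closed surface carries a regular or chiral polyhedral map, and we determine how rare the exceptions are. Among the surfaces with $-\chi\le X$, the number that carry a regular polyhedral map is $X^{1/2+o(1)}$ in the orientable case and $X^{1/3+o(1)}$ in the non-orientable case. For chiral maps the number is $X\exp(-(\kappa+o(1))\log\log X/\log\log\log X)$, where $\kappa=0.3706\ldots$ is an explicit constant. We also count the surfaces carrying such maps when only multiple edges in the map and its dual are forbidden. Finally, we prove that the genera of regular maps with simple underlying graph have a density, which lies strictly between $0$ and $1$.
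\end{abstract}

\section{Introduction}

One of the oldest problems about symmetric maps is to decide which closed surfaces carry them. Every orientable surface carries a regular (that is, flag-transitive) map. Conder and Everitt~\cite{CE} found regular maps on more than $77\%$ of the non-orientable surfaces, while Breda d'Azevedo, Nedela and \v{S}ir\'a\v{n}~\cite{BNS} proved that infinitely many non-orientable surfaces have none.

Many of these maps look very little like polyhedra. The standard example of genus $g$, a $4g$-gon with opposite sides identified, has one vertex and one face. It is therefore natural to pose the genus problem again for maps with a simple underlying graph, for \emph{nondegenerate} maps, where the dual graph is simple too, and for \emph{polyhedral} maps, where in addition faces meet as they do in a convex polyhedron~\cite{BS}. The last class includes all simplicial triangulations.

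The main advance on this problem is due to Conder, \v{S}ir\'a\v{n} and Tucker~\cite{CST}. By classifying the orientably-regular maps of genus $p+1$ for $p$ prime, they showed that infinitely many orientable surfaces carry no regular map with simple underlying graph, and that infinitely many carry no nondegenerate orientably-regular map. In the other direction, Conder and Ma~\cite{CM} constructed orientably-regular maps with simple underlying graph for over $83\%$ of all genera. More recently, regular maps have been classified when $-\chi$ is an odd prime power~\cite{CGS} or a product of two primes~\cite{LT}, and their groups have been studied when $\chi$ is square-free~\cite{HLZZ}. To our knowledge, all the gaps found so far lie in a set of density zero, and it has remained open whether a typical surface carries a nondegenerate or a polyhedral regular map.

Here we solve the asymptotic form of the problem, as summarized in Table~\ref{tab:main}. (We do not try to list the individual genera.) Throughout, we put
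\[ L=\log\log X,\qquad \kappa=e^{-\gamma}\prod_{\ell\text{ odd prime}}\Bigl(1-\frac1{(\ell-1)^2}\Bigr)=0.3706\ldots, \]
where $\gamma$ is Euler's constant.

\begin{table}[h]
\begin{center}\begin{tabular}{|l|l|l|l|}\hline
Maps & Surfaces & Number of surfaces & Theorem\\ \hline
regular, polyhedral & orientable & $X^{1/2+o(1)}$ & \ref{thm:regular}\\
regular, polyhedral & non-orientable & $X^{1/3+o(1)}$ & \ref{thm:regular}\\
regular, nondegenerate & either kind & $X^{1/2+o(1)}$ & \ref{thm:regular}\\ \hline
chiral, polyhedral & orientable & $X\exp(-(\kappa+o(1))L/\log L)$ & \ref{thm:chiral}\\
chiral, nondegenerate & orientable & $X\exp(-(\kappa+o(1))L/\log L)$ & \ref{thm:chiral}\\ \hline
regular, simple graph & either kind & a proportion $\delta$, with $0<\delta<1$ & \ref{thm:simple}\\ \hline
\end{tabular}
\caption{How many surfaces with $-\chi\le X$ carry a map of each class.}\label{tab:main}
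\end{center}
\end{table}

Our starting point is an idea of Cunningham and Mixer~\cite{CuMi}, who classified the regular polyhedra with a prime or twice a prime number of vertices. They factor out the cyclic kernel of the action on the vertices. They then note that each generating reflection centralizes or inverts a normal subgroup of prime order, and use this to show that a normal Sylow subgroup is incompatible with a faithful action \cite[Propositions 2.5, 4.1 and 5.1]{CuMi}. They need this for one prime, dictated by the number of vertices. We apply it to all primes at once, and to the faces as well as the vertices. This confines the order of the automorphism group to a thin set of integers that does not depend on the type of the map.

Counting genera through group orders is not new. Larsen~\cite{Larsen} did so for Hurwitz surfaces, and Conder, Verret and Young~\cite{CVY} studied the density of the orders of quotients of a fixed group. Theorem~\ref{thm:orders} is in the spirit of Bertram's theorem~\cite{Bertram} that, for almost all $n$, every group of order $n$ has a large cyclic normal Hall subgroup.

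Section~\ref{sec:def} collects definitions and the results that we quote. In Section~\ref{sec:orders} we count the orders of groups with no small normal Sylow subgroup; this step uses the classification of finite simple groups. Sections~\ref{sec:regular} and~\ref{sec:chiral} treat nondegenerate and polyhedral maps, first regular and then orientably-regular. Section~\ref{sec:simple} deals with regular maps whose graph is simple.

\section{Definitions and Basic Tools}\label{sec:def}

\subsection{Regular and chiral maps}

We refer to~\cite{BrSi,JS} for the algebraic theory of maps. All surfaces are closed and connected. A map $\calM$ has \emph{type} $\{m,k\}$ if its faces have length $m$ and its vertices have valency $k$. It is \emph{regular} if its automorphism group $G$ is transitive on flags. In that case $G$ is generated by involutions $\rho_0,\rho_1,\rho_2$, where $\rho_0\rho_2$ is also an involution, and every finite group with such generators arises in this way. The rotations $\s_1=\rho_0\rho_1$ and $\s_2=\rho_1\rho_2$ about the base face and the base vertex have orders $m$ and $k$, and
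\begin{equation}\label{eq:chi}
-\chi=|G|\Bigl(\frac14-\frac1{2m}-\frac1{2k}\Bigr).
\end{equation}
The surface is orientable if and only if some homomorphism $G\to\{\pm1\}$ sends every $\rho_i$ to $-1$. Passing to the dual interchanges $\rho_0$ and $\rho_2$. The \emph{Petrial} of $\calM$ is obtained by replacing $\rho_0$ with $\rho_0\rho_2$. It has the same graph, and its faces are the Petrie polygons of $\calM$. The Petrial of an orientable map is orientable exactly when the graph is bipartite.

A map on an orientable surface of genus $g$ is \emph{orientably-regular} if its orientation-preserving automorphisms are transitive on arcs, and \emph{chiral} if it is orientably-regular but not regular. When we discuss orientably-regular maps, $G$ denotes the orientation-preserving group. Then $G=\langle\s_1,\s_2\rangle$, where $\s_1$, $\s_2$ and $\s_1\s_2$ have orders $m$, $k$ and $2$, and
\begin{equation}\label{eq:genus}
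2g-2=|G|\Bigl(\frac12-\frac1m-\frac1k\Bigr).
\end{equation}
Only surfaces with $\chi<0$ matter for our counts. For these, $m,k\ge3$, and we have the Hurwitz bounds $|G|\le84|\chi|$ in~\eqref{eq:chi} and $|G|\le84(g-1)$ in~\eqref{eq:genus}.

\subsection{Nondegenerate and polyhedral maps}

A map is \emph{nondegenerate} if neither it nor its dual has a loop or a multiple edge. It is \emph{polyhedral} if, moreover, each face is bounded by a cycle and any two faces meet in nothing, a vertex or an edge. Both classes are closed under duality. The next two propositions are standard, but we include the short proofs.

\begin{proposition}\label{prop:kernel}
Let $\calM$ be a regular or orientably-regular map with group $G$.
\begin{enumerate}
\item If the graph of $\calM$ is simple, then no nontrivial subgroup of $\langle\s_2\rangle$ is normal in $G$. If the dual graph is simple, the same holds for $\langle\s_1\rangle$.
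\item If $\calM$ is polyhedral, then no nontrivial power of $\s_2$ normalizes a subgroup of $\langle\s_1\rangle$ of order at least $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
A normal subgroup inside $\langle\s_2\rangle$ fixes every vertex. If it is nontrivial, it sends the base arc to another arc with the same ends. This and duality give (a).

For (b), suppose that $\s_2^j\ne1$ normalizes $C\le\langle\s_1\rangle$. The base face and its image under $\s_2^j$ are distinct, and $C$ preserves both. So both contain the $C$-orbit of the base vertex, which has $|C|$ elements. Hence $|C|\le2$.
\end{proof}

\begin{proposition}\label{prop:criterion}
An orientably-regular map with $m,k\ge3$ is polyhedral if and only if $\langle\s_1\rangle\cap\langle\s_2\rangle=1$ and every relation
\begin{equation}\label{eq:four}
\s_1^a\s_2^b\s_1^c\s_2^d=1
\end{equation}
with four nontrivial factors has $a\equiv c\equiv\epsilon\pmod m$ and $b\equiv d\equiv\epsilon\pmod k$ for some $\epsilon=\pm1$. In particular, an orientably-regular cover of a polyhedral orientably-regular map is polyhedral if it has the same type.
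\end{proposition}

\begin{proof}
Join each vertex to each face by one edge for every corner that they share. This gives the coset graph of $G$ with respect to $\langle\s_1\rangle$ and $\langle\s_2\rangle$. The first condition says that it has no double edge, so that faces are bounded by cycles. The relations~\eqref{eq:four} then describe its $4$-cycles through the base corner, and the two permitted relations describe those that surround an edge of $\calM$. So the second condition says that whenever two faces share two vertices, these are the ends of a common edge of the two faces.

Polyhedral maps satisfy both conditions. Conversely, assume that both hold. Since $k\ge3$, two faces cannot share consecutive edges, so they share at most two vertices and at most one edge. Since $m\ge3$, there is no loop, and no face contains two edges with the same ends. If two such edges existed, then a face on the first and a face on the second would violate the second condition. So $\calM$ is polyhedral.
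\end{proof}

\subsection{Finite groups and primes}

We write $D_n$ for the dihedral group of order $2n$. We use the Schur--Zassenhaus theorem, coprime action, the existence of Hall $\pi$-subgroups in $\pi$-separable groups, and the fact that the generalized Fitting subgroup $F^*(G)=F(G)E(G)$ contains its centralizer; see~\cite{Isaacs}. From the classification of finite simple groups we need two consequences, where $T$ ranges over the nonabelian finite simple groups. First, $\sum_T|T|^{-\alpha}$ converges for $\alpha>1/3$, by the order formulas. Second, each $T$ is generated by two elements, so $|\Aut(T)|\le|T|^2$.

The letters $p$, $q$ and $\ell$ always denote primes. The number $\tau(n)$ of divisors of $n$ and the number of abelian groups of order $n$ are both $O_\varepsilon(n^\varepsilon)$, and $\sum_{h\le Z}\tau(h)^2/h\ll(\log Z)^4$. Besides the theorems of Chebyshev, Mertens and Dirichlet, we use the following results; see \cite[Theorem 2.2]{HR} for the first and~\cite{IK} for the others.
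\begin{itemize}
\item[(N1)] (Upper bound sieve.) For any set $\calB$ of primes, the number of $n\le Z$ with no prime factor in $\calB$ is $\ll Z\exp\bigl(-\sum_{p\in\calB,\,p\le Z}1/p\bigr)$, with an absolute constant.
\item[(N2)] (From Brun--Titchmarsh.) For $Z\ge16$ and all $d\geq1$, we have $\sum_{p\le Z,\ p\equiv1\,(d)}1/p\ll(\log\log Z)/\varphi(d)$.
\item[(N3)] (From Siegel--Walfisz.) Fix $A$. If $3\le Z_0\le Z$ and $d\le(\log Z_0)^A$, and $\calB$ consists of the primes in $\theta\varphi(d)$ reduced classes modulo $d$, then
\[ \sum_{p\in\calB,\ Z_0<p\le Z}\frac1p=\theta(\log\log Z-\log\log Z_0)+O_A(1). \]
\item[(N4)] (Linnik.) For $d\ge2$, the least prime $p\equiv1\pmod d$ is at most $d^{O(1)}$.
\end{itemize}

\section{Groups with no small normal Sylow subgroup}\label{sec:orders}

For $s\in\{2,3\}$, let $\calS_s$ be the set of orders of the finite groups that have no normal Sylow subgroup of order $p^j$ with $p$ odd and $1\le j<s$. We will show that $\calS_s$ is hardly larger than the set of $s$th powers. The reason is that a small Sylow subgroup that is not normal must act on some other part of the group, which leaves few choices for its prime.

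For a positive integer $D$, let $\Pi(D)$ be the smallest set of primes that contains the prime divisors of $D$ and, together with any $p$, contains the prime divisors of $p-1$.

\begin{lemma}\label{lem:primes}
\begin{enumerate}
\item Any set of $O(\log X)$ primes generates only $X^{o(1)}$ integers up to $X$.
\item The set $\Pi(D)$ contains at most $\log_2D$ odd primes.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\varepsilon>0$, the number of integers in (a) is at most $X^\varepsilon\prod_p(1-p^{-\varepsilon})^{-1}$. The logarithm of this product is $O_\varepsilon\bigl(\sum_{j\ll\log X}j^{-\varepsilon}\bigr)=o(\log X)$.

For (b), we use induction on $D$. Each odd $p$ dividing $D$ contributes itself and the odd primes of $\Pi((p-1)/2)$, and so at most $1+\log_2((p-1)/2)\le\log_2p$ odd primes.
\end{proof}

\begin{theorem}\label{thm:orders}
For $s\in\{2,3\}$, the set $\calS_s$ has at most $X^{1/s+o(1)}$ elements up to $X$. In particular, $\sum_{h\in\calS_2}h^{-\alpha}$ converges for every $\alpha>1/2$.
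\end{theorem}

\begin{proof}
Let $G$ be a group of order $n\le X$ as in the definition of $\calS_s$. Let $T_1,\dots,T_r$ be its nonabelian composition factors, and put $t=\prod|T_i|$. Let $u$ be the product of the prime powers $p^j$ with $j\ge s$ that exactly divide $n/t$. Since $tu\le X$, for each fixed $\alpha>1/s$ the number of choices for $u$ and the multiset $\{T_1,\dots,T_r\}$ is at most
\[ X^\alpha\prod_T\bigl(1-|T|^{-\alpha}\bigr)^{-1}\prod_p\Bigl(1+\sum_{j\ge s}p^{-j\alpha}\Bigr)\ll X^\alpha. \]
So it suffices to show that these data leave $X^{o(1)}$ choices for $n$.

Let $Y$ be the product of $u$, the numbers $|\Aut(T_i)|$, and the primes up to $2+\log_2X$. Then $Y\le X^{O(1)}$. Let $\pi$ be the set of primes that divide $n$ but not $Y$. Each $p\in\pi$ is odd and exceeds $\log_2X$. Also $p^s\nmid n$, so the Sylow $p$-subgroups of $G$ are not normal. As no prime in $\pi$ divides $t$, the group $G$ is $\pi$-separable and has a Hall $\pi$-subgroup $S$.

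For each prime $q$ dividing $Y$, the group $S$ acts coprimely on $V_q=O_q(G)/\Phi(O_q(G))$, a vector space of dimension at most $\log_2X$. The degrees of the absolutely irreducible constituents divide $|S|$, so they all equal $1$, and $S$ acts through an abelian group. Write each $V_q$ as a direct sum of irreducible $S$-modules. On a summand of order $q^d$, the group $S$ acts through a cyclic group of order dividing $q^d-1$. Let $D$ be the product of the numbers $q^d-1$ over all $q$ and all summands, so that $D\le X$. The list of the numbers $q^d$ is the list of invariants of an abelian group whose order is at most $X$ and is composed of primes dividing $Y$. By Lemma~\ref{lem:primes}(a), there are $X^{o(1)}$ choices for this list, and hence for $D$.

We claim that each $p\in\pi$ divides $D$, or divides $q-1$ for some $q\in\pi$. Suppose not, and let $P$ be a Sylow $p$-subgroup of $S$. The group $G$ has fewer than $p$ components, and $p$ divides no $|\Aut(T_i)|$, so $P$ centralizes $E(G)$. If $q$ divides $Y$, then $P$ centralizes $V_q$ and therefore $O_q(G)$. If $q\in\pi$, then $O_q(G)$ is a proper subgroup of a Sylow subgroup of order at most $q^2$. So it has order at most $q$, and again $P$ centralizes it. Thus $P$ centralizes $F^*(G)$, and so lies in $F(G)$. This makes $P$ normal in $G$, a contradiction.

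Working down from the largest prime in $\pi$, the claim shows that $\pi\subseteq\Pi(D)$. Hence all prime factors of $n$ lie in a set of $O(\log X)$ primes determined by $Y$ and $D$, and Lemma~\ref{lem:primes}(a) completes the proof.
\end{proof}

\section{Regular maps with simple graph and simple dual}\label{sec:regular}

We first show that the groups of these maps are among those of Section~\ref{sec:orders}. We then describe three families that attain the resulting bounds.

\subsection{Normal Sylow subgroups}

\begin{lemma}\label{lem:orderp}
Let $\calM$ be a regular map whose group $G$ has a normal Sylow subgroup $P$ of odd prime order $p$.
\begin{enumerate}
\item The group $G$ has a quotient $D_p$. In it, $\rho_1$ maps to a reflection, and $\langle\rho_0,\rho_2\rangle$ maps onto the subgroup generated by a different reflection.
\item If the graph of $\calM$ is simple, then $\rho_2$ has trivial image in this quotient.
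\item The map $\calM$ is not nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=P\rtimes H$. Each $\rho_i$ centralizes or inverts $P$, so $G/C_H(P)$ is cyclic of order $p$ or is $D_p$. It is generated by involutions, so it is $D_p$. Commuting involutions in $D_p$ are equal, and (a) follows.

If $\rho_2$ has nontrivial image, then $p$ divides the order of $\s_2$, and so $P\le\langle\s_2\rangle$. Similarly, if $\rho_0$ has nontrivial image, then $P\le\langle\s_1\rangle$. Now Proposition~\ref{prop:kernel}(a) gives (b) and (c).
\end{proof}

For non-orientable polyhedral maps we can go one step further.

\begin{lemma}\label{lem:orderp2}
The group $G$ of a non-orientable polyhedral regular map has no normal Sylow subgroup of order $p^2$ with $p$ odd.
\end{lemma}

\begin{proof}
Suppose that $P$ is such a subgroup, and write $G=P\rtimes H$. If $P$ is cyclic, then its subgroup of order $p$ is normal in $G$, and the quotient by it maps onto $D_p$ as in Lemma~\ref{lem:orderp}. So $p$ divides $m$ or $k$. Then $\langle\s_1\rangle$ or $\langle\s_2\rangle$ contains that normal subgroup, contrary to Proposition~\ref{prop:kernel}(a). Thus $P$ is a two-dimensional vector space over $\Z_p$.

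Suppose next that $P$ is reducible, so that $P=P_1\times P_2$ with both factors normal in $G$. Each $P_i$ gives a quotient $D_p$ as in Lemma~\ref{lem:orderp}(a). The $p$-part of $\s_1$ lies in $P$, and it has a nontrivial component in $P_i$ exactly when $\rho_0$ inverts $P_i$. By Proposition~\ref{prop:kernel}(a), it cannot have just one nontrivial component. So $\rho_0$ acts on $P_1$ and $P_2$ with the same sign. The same is true of $\rho_2$ by duality, and $\rho_1$ inverts both factors. Hence every subgroup of $P$ is normal in $G$. As $p$ divides $mk$, this contradicts Proposition~\ref{prop:kernel}(a).

So $P$ is irreducible. Each $\rho_i$ acts on it as $\pm1$ or as a reflection, of determinant $-1$. They are not all reflections, since the map is non-orientable. If $\rho_1$ were scalar, then $P$ would be reducible. So, passing to the dual if necessary, we may assume that $\rho_0$ is scalar and that $\rho_1$ and $\rho_2$ act as noncommuting reflections. Then $\s_2$ acts with determinant $1$ and with order $r\ge3$ prime to $p$, so it fixes no nonzero vector.

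Regard $G/C_H(P)$ as a transitive group of affine transformations of $P$. Now $\s_2$ has a unique fixed point, which is also fixed by $\rho_1$ and $\rho_2$. We take it as the origin. By transitivity, $\rho_0$ moves the origin, and so $\rho_0$ is the map $z\mapsto v-z$ for some $v\ne0$. Since $\rho_2$ commutes with $\rho_0$, it fixes $v$. By irreducibility, $\rho_1$ does not fix $v$. Hence $\s_1^2$ acts as the nonzero translation by $v\rho_1-v$, and $\langle\s_1\rangle\cap P$ has order $p$.

By Proposition~\ref{prop:kernel}(b), no nontrivial power of $\s_2$ acts on $P$ as a scalar. So $r$ is odd, and the linear group induced by $G$ is $\langle-1\rangle\times D_r$, with $\rho_0$ acting as $-1$. This group has a homomorphism to $\{\pm1\}$ sending each $\rho_i$ to $-1$. So the map is orientable, a contradiction.
\end{proof}

\subsection{Three families}

The following maps are classical. We check the properties that we need.

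\begin{proposition}\label{prop:families}
For all sufficiently large $n$, there exist:
\begin{enumerate}
\item an orientable polyhedral regular map with $\chi=3n-n^2$;
\item a non-orientable nondegenerate regular map with $\chi=3n-2n^2$;
\item if $n$ is odd, a non-orientable polyhedral regular map with $\chi=-2n^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), take three copies of $\Z_n$ as vertices. Take as triangles the triples $(a,b,c)$, with one entry from each copy, such that $a+b+c\in\{0,1\}$. Every vertex link is a $2n$-cycle, so this is a simplicial surface, with $3n$ vertices, $3n^2$ edges and $2n^2$ triangles. We orient it by using one cyclic order of the three copies when the sum is $0$, and the other when it is $1$. The translations with sum zero, the permutations of the copies, and $(a,b,c)\mapsto(1-a,-b,-c)$ generate a flag-transitive group.

For (b), take the Petrial of the toroidal map $\{3,6\}_{(n,0)}$. Its graph is simple and not bipartite, with $n^2$ vertices and $3n^2$ edges. Its faces are the $3n$ zigzags that run between consecutive parallel lines of the triangular grid. Parallel zigzags share no edge, and zigzags in different directions share exactly one. So the dual graph is $K_{n,n,n}$.

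For (c), we start from the regular skew polyhedron $\{4,6\,|\,4\}$ of Petrie and Coxeter~\cite{Coxeter}. It is the boundary of the union of the cubes $v+[0,1]^3$, where $v\in\Z^3$ has at least two even coordinates, and its vertex set is $\Z^3$. It is preserved by the lattice $\Lambda=2\Z^3+\Z(1,1,1)$, and $n\Lambda$ is normal in its symmetry group. So its quotient by $n\Lambda$ is a regular map of type $\{4,6\}$ with $4n^3$ vertices, and $\chi=-2n^3$. The faces are squares of the cubical tiling, so the quotient is polyhedral for large $n$. For odd $n$, the translation by $(n,n,n)$ interchanges the two sides of the surface, and so the quotient is non-orientable.
\end{proof}

\subsection{Counting the surfaces}

\begin{theorem}\label{thm:regular}
Consider the closed surfaces with $-\chi\le X$.
\begin{enumerate}
\item The number of orientable ones that carry a nondegenerate regular map is $X^{1/2+o(1)}$, and the same holds for polyhedral regular maps.
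\item The number of non-orientable ones that carry a nondegenerate regular map is $X^{1/2+o(1)}$.
\item The number of non-orientable ones that carry a polyhedral regular map is $X^{1/3+o(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds come from Proposition~\ref{prop:families}. For the upper bounds, we have $|G|\le84X$. By Lemma~\ref{lem:orderp}(c), $|G|\in\calS_2$, and in case (c) Lemma~\ref{lem:orderp2} gives $|G|\in\calS_3$. Since $m$ and $k$ divide $|G|$, each order allows only $X^{o(1)}$ values of $\chi$ in~\eqref{eq:chi}. Now apply Theorem~\ref{thm:orders}.
\end{proof}

\section{Chiral maps with simple graph and simple dual}\label{sec:chiral}

Without reflections, a normal Sylow subgroup of prime order need not lie in a vertex or face stabilizer. Its prime must satisfy a congruence instead, and this leads to a sieve problem.

For a positive integer $h$, let $\calB_h$ be the set of primes $p\nmid h$ with $\gcd(p-1,h)\le2$. It consists of the primes in $\theta(h)\varphi(h)$ reduced classes modulo $h$, where
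\[ \theta(h)=\eta\prod_{\ell\mid h,\ \ell>2}\Bigl(1-\frac1{\ell-1}\Bigr), \]
with $\eta=1/2$ if $4\mid h$ and $\eta=1$ otherwise. Since $1-\frac1{\ell-1}=\bigl(1-\frac1\ell\bigr)\bigl(1-\frac1{(\ell-1)^2}\bigr)$, Mertens' theorem gives
\begin{equation}\label{eq:mertens}
\frac12\prod_{2<\ell\le R}\Bigl(1-\frac1{\ell-1}\Bigr)\sim\frac\kappa{\log R}\qquad(R\to\infty).
\end{equation}

\subsection{The upper bound}

\begin{lemma}\label{lem:chiral}
Let $\calM$ be a nondegenerate orientably-regular map of type $\{m,k\}$ with group $G$. Let $N$ be the product of the normal Sylow subgroups of $G$ of odd prime order, and put $n=|N|$ and $h=|G/N|$. Then:
\begin{enumerate}
\item $m$ and $k$ divide $h$.
\item No prime factor of $n$ lies in $\calB_h$.
\item $h=h_1h_2$, where $h_1$ divides $\varphi(n)$ and $h_2\in\calS_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $N$ is cyclic, and $n$ is square-free and prime to $h$. By Proposition~\ref{prop:kernel}(a), no prime factor of $n$ divides $mk$. This gives (a).

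Let $P\le N$ have order $p$. As in Lemma~\ref{lem:orderp}, $G$ has a quotient $P\rtimes C$, where $C\cong G/C_G(P)$ has order dividing both $p-1$ and $h$. If $|C|\le2$, then the images of $\s_1$, $\s_2$ and $\s_1\s_2$ all have order at most $2$, so they generate a $2$-group. This is absurd, and (b) follows.

Put $H=G/N$. Let $N_1$ be the product of the normal Sylow subgroups of $H$ of odd prime order, and let $h_1=|N_1|$. Suppose that $\ell$ divides $h_1$, and let $Q$ be a Sylow $\ell$-subgroup of $G$. Then $QN$ is normal in $G$ but $Q$ is not, so $Q$ does not centralize $N$. Thus $\ell$ divides the order of $G/C_G(N)$, which is an abelian quotient of $H$ of order dividing $\varphi(n)$. It follows that $h_1$ divides $\varphi(n)$ and that $N_1\cap H'=1$. In particular, $N_1$ is central in $H$. So a normal Sylow subgroup of odd prime order in $H/N_1$ would lift to one in $H$, which is impossible. Hence $|H/N_1|\in\calS_2$.
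\end{proof}

\begin{proposition}\label{prop:upper}
At most $X\exp(-(\kappa+o(1))L/\log L)$ genera $g\le X$ carry a nondegenerate orientably-regular map.
\end{proposition}

\begin{proof}
By~\eqref{eq:genus}, it suffices to count the quadruples $(n,h,m,k)$ that satisfy Lemma~\ref{lem:chiral}, with $n$ square-free and $nh\le84X$. There are at most $\tau(h)^2$ choices for $(m,k)$. Let $Z=(\log X)^A$, where $A$ is a large constant.

First we consider $h>Z$. Here $\tau(h)^2/h\ll Z^{-1/5}h^{-3/4}$. Put $f(p)=\sum_{d\mid p-1}d^{-3/4}$. By Lemma~\ref{lem:chiral}(c) and Theorem~\ref{thm:orders}, the sum of $h^{-3/4}$ over the values of $h$ allowed for a given $n$ is $\ll\prod_{p\mid n}f(p)$. Each pair $(n,h)$ has $84X/(nh)\ge1$, so the number of these quadruples is
\[ \ll XZ^{-1/5}\sum_{n}\prod_{p\mid n}\frac{f(p)}p\le XZ^{-1/5}\exp\Bigl(\sum_{p\le84X}\frac{f(p)}p\Bigr). \]
By (N2), the last sum is $\ll L\sum_dd^{-3/4}/\varphi(d)\ll L$. If $A$ is large enough, the total is $O(X/\log X)$, which is negligible.

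Now let $h\le Z$. Then $h$ has $O(L)$ prime factors, so~\eqref{eq:mertens} gives $\theta(h)\ge(\kappa+o(1))/\log L$, uniformly in $h$. Fix $\varepsilon>0$. Applying (N3) with $Z_0=\exp((\log X)^\varepsilon)$, we find that
\[ \sum_{p\in\calB_h,\ p\le\sqrt X}\frac1p\ge(1-\varepsilon)\theta(h)L-O(1). \]
By Lemma~\ref{lem:chiral}(b) and (N1), the number of quadruples with $h\le Z$ is therefore
\[ \ll X\sum_{h\le Z}\frac{\tau(h)^2}h\exp\bigl(-(1-\varepsilon)\theta(h)L\bigr)\ll XL^4\exp\Bigl(-(1-\varepsilon)(\kappa+o(1))\frac L{\log L}\Bigr). \]
Since $\varepsilon$ is arbitrary, the result follows.
\end{proof}

\subsection{A polyhedral family}

To match this bound, we need a small polyhedral map whose group has characters of many different orders. Let $\Delta=\langle\s_1,\s_2\mid(\s_1\s_2)^2=1\rangle$. The \emph{mix} of several quotients of $\Delta$ is the image of $\Delta$ in their direct product.

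\begin{lemma}\label{lem:base}
Let $m=4t$, where $t\ge3$ is odd, and let $p_0$ be the least prime congruent to $1$ modulo $m$. There is a polyhedral orientably-regular map of type $\{m,m\}$ whose group $G_0$ has the following properties.
\begin{enumerate}
\item $|G_0|\le m^{O(1)}$, and every prime factor of $|G_0|$ divides $6tp_0$.
\item $G_0$ maps onto $\Z_m\times\Z_2$, with $\s_1\mapsto(1,0)$ and $\s_1\s_2\mapsto(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The toroidal map $\{4,4\}_{(3,0)}$ is polyhedral. Its group, of order $36$, is a quotient $\Delta/K$. Here $K$ is the fundamental group of the torus punctured at its $9$ vertices and $9$ face centres. So $K$ is free of rank $19$, and the conjugates of $\s_1^4$ and $\s_2^4$ are loops around the punctures. In $K/K'K^t\cong\Z_t^{19}$, the loops around any proper subset of the punctures are independent over $\Z_t$. Let $G_1=\Delta/K'K^t$. In this group, $\s_1$ and $\s_2$ have order $m$.

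Let $\omega_0$ have multiplicative order $m$ modulo $p_0$. Let $G_2$ be the group of affine maps of $\Z_{p_0}$ in which $\s_1$ acts as $z\mapsto\omega_0z$ and $\s_1\s_2$ acts as $z\mapsto1-z$. The multiplier of $\s_2$ is $\omega_0^{2t-1}$, which also has order $m$. The fixed points of $\s_1$ and $\s_2$ are different. Thus in $G_2$, no nontrivial power of $\s_1$ commutes with a nontrivial power of $\s_2$.

Let $G_0$ be the mix of $G_1$, $G_2$ and the group in (b). It has type $\{m,m\}$, and (a) follows from (N4). We check the conditions of Proposition~\ref{prop:criterion}. The quotient $G_2$ shows that $\langle\s_1\rangle\cap\langle\s_2\rangle=1$. Suppose that~\eqref{eq:four} holds in $G_0$, with no exponent divisible by $m$.

If no exponent is divisible by $4$, then all four are congruent to the same $\epsilon=\pm1$ modulo $4$, because the toroidal map is polyhedral. The word in~\eqref{eq:four} is then a product of loops around the two faces and the two vertices incident with an edge. These loops have multiplicities $(a-\epsilon)/4,\dots,(d-\epsilon)/4$. By independence, all four exponents are congruent to $\epsilon$ modulo $m$, as required.

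Otherwise, by symmetry we may suppose that $4\mid a$. The relation in $\Delta/K$ then gives $4\mid c$ and $4\mid b+d$. If $4\nmid b$, then the word
\[ \s_1^a\cdot\s_2^b\s_1^c\s_2^{-b}\cdot\s_2^{b+d} \]
is a product of loops around two different faces and a vertex. This forces $m\mid a$, a contradiction. If $4\mid b$, then the relation in $G_1$ gives $m\mid a+c$ and $m\mid b+d$. So $\s_1^a$ commutes with $\s_2^b$, which fails in $G_2$.
\end{proof}

With $m$ and $G_0$ as above, call a prime \emph{admissible} if it does not divide $|G_0|$ and does not lie in $\calB_m$.

\begin{lemma}\label{lem:cover}
Let $g_0$ be the genus of the map in Lemma~\ref{lem:base}. If all prime factors of $n$ are admissible, then there is a polyhedral orientably-regular map of genus $1+n(g_0-1)$.
\end{lemma}

\begin{proof}
For each prime $p$ dividing $n$, the number $\gcd(p-1,m)$ is at least $3$. So we can choose a unit $\omega$ of $\Z_n$ such that $\omega^m=1$ and $\omega\not\equiv\pm1\pmod p$ for all these primes. Let $\s_1$ act on $\Z_n$ as $z\mapsto\omega z$, and $\s_1\s_2$ as $z\mapsto1-z$. The multiplier of $\s_2$ is $-\omega^{-1}$, so $\s_2$ has a fixed point, and $\s_1^m=\s_2^m=1$. The commutator of the two given maps is a translation by a unit.

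Let $G$ be the mix of this affine group with $G_0$. By Lemma~\ref{lem:base}(b), the kernel of $G\to G_0$ consists of translations. It contains all of them, because $n$ is prime to $|G_0|$. So $|G|=n|G_0|$, and the type is still $\{m,m\}$. The result follows from~\eqref{eq:genus} and Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Counting the surfaces}

\begin{theorem}\label{thm:chiral}
The number of genera $g\le X$ that carry a nondegenerate orientably-regular map is
\[ X\exp\Bigl(-(\kappa+o(1))\frac{\log\log X}{\log\log\log X}\Bigr). \]
The same estimate holds if the map is required to be polyhedral, or chiral, or both.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, put $R=L/(\log L)^2$, and apply Lemma~\ref{lem:base} with $t$ the product of the odd primes up to $R$. Then $\log m=O(R)$, and $\theta(m)\sim\kappa/\log L$ by~\eqref{eq:mertens}. Put $Y=(X-1)/(g_0-1)$, so that $Y\ge X\exp(-O(R))$. By Lemma~\ref{lem:cover}, it suffices to count the integers up to $Y$ with only admissible prime factors.

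We estimate the primes up to $\exp(m)$ trivially and use (N3) for the rest. This gives
\[ E:=\sum_{\substack{p\le X\\ p\text{ not admissible}}}\frac1p\le\theta(m)L+O(R). \]
Every positive integer is a product of an integer with only admissible prime factors and an integer with none. Hence, if $n'$ runs through the integers up to $Y^{1/3}$ of the first kind, then
\[ \sum_{n'}\frac1{n'}\ \ge\ \sum_{j\le Y^{1/3}}\frac1j\ \prod_{\substack{p\le X\\ p\text{ not admissible}}}\Bigl(1-\frac1p\Bigr)\ \gg\ \exp(-E)\log Y. \]
Each prime $q\equiv1\pmod4$ with $\sqrt Y<q\le Y/n'$ is admissible, and there are $\gg Y/(n'\log Y)$ such primes. The products $n'q$ are all different. We thus obtain $\gg Y\exp(-E)$ genera that carry polyhedral maps. As $R=o(L/\log L)$, this is the required bound.

Finally, by Theorem~\ref{thm:regular}, only $X^{1/2+o(1)}$ of these genera carry a polyhedral regular map. For all the others, the maps that we have constructed are chiral.
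\end{proof}

\begin{corollary}
The closed surfaces that carry a nondegenerate regular or chiral map have density zero.
\end{corollary}

\section{Regular maps with simple graph}\label{sec:simple}

If only the graph of a regular map is required to be simple, then the group may have normal Sylow subgroups of odd prime order. By Lemma~\ref{lem:orderp}, they lie in the kernel of the action on the faces. We factor them out, and then describe the covers of the quotient that have the same number of faces.

Let $H=\langle\rho_0,\rho_1,\rho_2\rangle$ be the group of a regular map, of order $h$ and type $\{m_0,k\}$. Suppose that there is a homomorphism $\psi\colon H\to\{\pm1\}$ with
\[ \psi(\rho_0)=\psi(\rho_1)=-1,\qquad\psi(\rho_2)=1. \]
Send $\rho_0$ and $\rho_1$ to the standard generating reflections of $D_j$, and send $\rho_2$ to $1$. Let $H_j$ be the subgroup of $H\times D_j$ generated by the three resulting pairs.

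\begin{lemma}\label{lem:Hj}
Let $j\ge3$ be prime to $h$. Then $H_j$ is the group of a regular map with
\begin{equation}\label{eq:progression}
-\chi=j\Bigl(\frac h4-\frac h{2k}\Bigr)-\frac h{2m_0}.
\end{equation}
This map is orientable if and only if the map of $H$ is. Whether its graph is simple does not depend on $j$, and the graph is simple whenever that of $H$ is.
\end{lemma}

\begin{proof}
The kernel of $H_j\to H$ is the rotation subgroup of $D_j$, which has odd order $j$. This gives the claim about orientability. The number $k$ is even, since $\psi(\s_2)=-1$. So the type of $H_j$ is $\{jm_0,k\}$, and~\eqref{eq:progression} follows from~\eqref{eq:chi}.

The graph of a regular map is simple if and only if $\rho_0\notin\langle\rho_1,\rho_2\rangle$ and
\[ \langle\rho_1,\rho_2\rangle\cap\rho_0\langle\rho_1,\rho_2\rangle\rho_0=\langle\rho_2\rangle. \]
The first condition holds in $D_j$, and hence in $H_j$. In $D_j$, the two subgroups in the second condition meet trivially. An element of either subgroup has trivial image in $D_j$ exactly when $\psi$ takes the value $1$ on it. So their intersection in $H_j$ is isomorphic to the part of their intersection in $H$ that lies in $\ker\psi$. This does not depend on $j$.
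\end{proof}

\begin{lemma}\label{lem:quotient}
Let $G$ be the group of a regular map with simple graph, and let $N$ be the product of its normal Sylow subgroups of odd prime order. Put $n=|N|$ and $H=G/N$. Then $|H|\in\calS_2$. If $n>1$, then $H$ admits $\psi$, and $G\cong H_n$ with matching generators.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orderp}, $\rho_0$ and $\rho_1$ invert $N$ and $\rho_2$ centralizes it. If $n>1$, this action gives $\psi$. The quotients $D_p$ combine to a quotient $D_n$ into which $N$ injects, and so $G\cong H_n$.

Every element of odd order in $G$ centralizes $N$. So a normal Sylow subgroup of odd prime order in $H$ would lift to one in $G$, which is impossible. Thus $|H|\in\calS_2$.
\end{proof}

We also need the known gaps at primes.

\begin{theorem}[\cite{BNS,CST}]\label{thm:known}
Let $p>13$ be a prime with $p\equiv1\pmod{12}$. The orientable surface of genus $p+1$ carries no regular map with simple graph, and the surface with $\chi=-p$ carries no regular map at all.
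\end{theorem}

We can now show that these gaps are accompanied by a positive proportion of all genera.

\begin{theorem}\label{thm:simple}
The genera of the orientable surfaces that carry a regular map with simple graph have a natural density $\delta$, and $0<\delta<1$. The same is true for non-orientable surfaces.
\end{theorem}

\begin{proof}
Fix one of the two kinds of surface. Put $\nu=-\chi/2$ in the orientable case and $\nu=-\chi$ in the non-orientable case, so that $\nu$ differs from the genus by a constant. Let $\calN$ be the set of positive values of $\nu$ that occur.

For a large integer $K$, consider the finitely many generated groups $H$ of order $h\le K$ that arise in Lemma~\ref{lem:quotient} from a map of this kind with $n>1$. Let $\calN_K$ be the set of positive values of $\nu$ for the groups $H_j$, where $j\ge3$ is prime to $h$. By Lemma~\ref{lem:Hj}, $\calN_K\subseteq\calN$. For each $H$, formula~\eqref{eq:progression} shows that these values eventually form a union of residue classes modulo $h^2(k-2)/(4k)$. Hence, up to a finite set, $\calN_K$ is a union of residue classes modulo a multiple $Q$ of $12$ that has no prime factor larger than $K$.

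Apart from finitely many exceptions, each $\nu\in\calN\setminus\calN_K$ comes from a map with $h>K$. It is determined by $(n,h,m_0,k)$, where $m_0$ and $k$ divide $h$ and $nh\le168\nu$. By Lemma~\ref{lem:quotient} and Theorem~\ref{thm:orders}, the upper density of $\calN\setminus\calN_K$ is therefore at most
\begin{equation}\label{eq:tail}
168\sum_{h\in\calS_2,\ h>K}\frac{\tau(h)^2}h\ll K^{-1/3}.
\end{equation}
Letting $K\to\infty$, we see that $\calN$ has a density $\delta$.

The octahedron and its Petrial have simple graphs, and their groups admit $\psi$. The first is orientable and the second is not. Lemma~\ref{lem:Hj} gives maps with $-\chi=6j-8$ and $-\chi=6j-4$ respectively, for all $j\ge5$ prime to $6$. So $\delta>0$ in both cases.

Finally, consider the integers $\nu\equiv1\pmod{12}$ with no prime factor up to $K$. By Mertens' theorem, they have density $\gg1/\log K$. The residue class modulo $Q$ of any such $\nu$ is reduced, so it contains infinitely many primes congruent to $1$ modulo $12$. By Theorem~\ref{thm:known}, it is not one of the classes that make up $\calN_K$. So only finitely many of these integers lie in $\calN_K$. For large $K$, their density exceeds the bound in~\eqref{eq:tail}, and therefore $\delta<1$.
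\end{proof}

\end{document}
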